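\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Rn{\mathbb R^n}
\def\N{\mathbb N}
\def\B{\mathcal B}
\def\G{\mathcal G}
\def\HH{\mathcal H}
\def\nt{\|^{\oslash}}
\def\loc{\operatorname{loc}}
\def\diam{\operatorname{diam}}

\begin{document}

\title[Quasi-norms supporting the Lebesgue differentiation theorem]{Quasi-norms supporting the Lebesgue differentiation theorem along translation-invariant bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rearrangement-invariant quasi-norms for which the Lebesgue differentiation theorem holds are characterized when balls are replaced by an arbitrary translation-invariant basis. For the bases that differentiate some class $L\log^mL$, and hence for all bases of intervals in $\Rn$, only two families of quasi-norms occur, and both are described explicitly. For balls and for strong differentiation, we also find the largest rearrangement-invariant class of functions having almost everywhere Lebesgue points in a prescribed quasi-norm. These results contain the theorem of Cavaliere, Cianchi, Pick and Slav\'ikov\'a on norms and balls, and extend those of Jessen, Marcinkiewicz and Zygmund and of Saks.
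\end{abstract}

\maketitle

\section{Introduction and main results}

By the Lebesgue differentiation theorem, if $u\in L^p_{\loc}(\Rn)$ and $1\le p<\infty$, then the $L^p$ mean of $u-u(x)$ over a ball shrinking to $x$ tends to $0$ for a.e.\ $x$. Cavaliere, Cianchi, Pick and Slav\'ikov\'a \cite[Theorem 1.1]{CCPS} found all rearrangement-invariant norms that can replace the $L^p$ norm in this statement. They are the locally absolutely continuous norms which are almost concave as functionals of the distribution function.

Two questions are left open by this result. First, which norms are admissible if balls are replaced by other sets? For strong differentiation every $L^p$ norm fails, as a consequence of a theorem of Saks \cite{Sa}, and it is not obvious that any norm is admissible. Second, if a norm is not admissible, which functions still have Lebesgue points with respect to it? We answer the first question for all translation-invariant bases, and the second for the classical ones. In both cases quasi-norms are allowed.

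By a \emph{basis} we mean a translation-invariant family $\B$ of nonempty bounded open subsets of $\Rn$ which contains sets of arbitrarily small diameter. No convexity or dilation invariance is assumed. We write $B\to x$ if $x\in B\in\B$ and $\diam B\to0$. Given $m\ge0$, set
\[
\Psi_m(t)=t\log^m(e+t)\quad\text{for } t\ge0,\qquad \sigma_m(s)=\frac{s}{\log^m(e/s)}\quad\text{for } s\in(0,1],\qquad \sigma_m(0)=0.
\]
The basis $\B$ \emph{differentiates $L\log^mL$} if $\lim_{B\to x}|B|^{-1}\int_Bw=w(x)$ a.e.\ whenever $\Psi_m(|w|)$ is locally integrable. Here $|\cdot|$ is the Lebesgue measure, and $L\log^0L=L^1$.

Let $\|\cdot\|_X$ be a rearrangement-invariant (r.i.) quasi-norm on $(0,1)$; see Section~\ref{S:back}. Denote by $u_*$ and $u^*$ the distribution function and the decreasing rearrangement of $u$. If $0<|E|<\infty$, we set
\[
u^*_E(s)=(u\chi_E)^*(|E|s)\quad\text{for } s\in(0,1),\qquad \|u\nt_{X(E)}=\|u^*_E\|_X .
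\]
The space $X_{\loc}(\Rn)$ consists of those $u$ for which $\|u\nt_{X(Q)}<\infty$ for all cubes $Q$. We say that $\|\cdot\|_X$ has the \emph{Lebesgue point property along $\B$} if, for every $u\in X_{\loc}(\Rn)$,
\[
\lim_{B\to x}\|u-u(x)\nt_{X(B)}=0\qquad\text{for a.e. } x\in\Rn .
\]
As in \cite{CCPS}, define the functional $\G_X$ by $\G_X(f_*)=\|f\|_X$, on the convex set $\mathcal C$ of non-increasing right-continuous functions from $[0,\infty)$ into $[0,1]$. Three conditions are relevant.
\begin{enumerate}
\item[(A)] \emph{Absolute continuity:} $\lim_{t\to0^+}\|f^*\chi_{(0,t)}\|_X=0$ whenever $\|f\|_X<\infty$.
\item[(Q)] \emph{Almost quasiconcavity:} there is a constant $C$ such that
\[
\min_i\G_X(g_i)\le C\,\G_X\Big(\sum_i\lambda_ig_i\Big)
\]
for every finite convex combination $\sum_i\lambda_ig_i$ of functions $g_i\in\mathcal C$.
\item[(L)] \emph{Logarithmic stability:} there is a constant $C$ such that, for every $f$,
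\[
\Big\|f^*\Big(\frac{s}{\log(e/s)}\Big)\Big\|_X\le C\|f\|_X .
\]
\end{enumerate}

\begin{theorem}\label{T1}
Let $\B$ be a basis, and let $\|\cdot\|_X$ be an r.i.\ quasi-norm.
\begin{enumerate}
\item[(i)] Assume that $\B$ differentiates $L^1$. Then $\|\cdot\|_X$ has the Lebesgue point property along $\B$ if, and only if, it fulfils {\rm(A)} and {\rm(Q)}.
\item[(ii)] Assume that $\B$ does not differentiate $L^1$, but differentiates $L\log^mL$ for some $m$. Then $\|\cdot\|_X$ has the Lebesgue point property along $\B$ if, and only if, it fulfils {\rm(A)}, {\rm(Q)} and {\rm(L)}.
\item[(iii)] For every other basis, {\rm(A)}, {\rm(Q)} and {\rm(L)} are necessary, but they are not sufficient, even for norms.
\end{enumerate}
\end{theorem}

\begin{remark}
For norms, (Q) is equivalent to the almost concavity of $\G_X$, that is, to the same inequality with $\sum_i\lambda_i\G_X(g_i)$ on the left (Remark~\ref{R:Q}). Thus \cite[Theorem 1.1]{CCPS} is the case of norms and balls in part (i). For quasi-norms almost concavity is not necessary, as $L^p$ with $p<1$ shows.
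\end{remark}

\begin{remark}
Call a product of $n$ bounded open intervals of $\mathbb R$ an \emph{interval}. Every basis of intervals differentiates $L\log^{n-1}L$, by the theorem of Jessen, Marcinkiewicz and Zygmund \cite{JMZ}, and so falls under (i) or (ii). When $n\ge3$, finding the sharp Orlicz class for such a basis is a delicate problem; see \cite{So,Ma}. The answer in Theorem~\ref{T1}(ii) depends neither on that class nor on $n$.
\end{remark}

The next criterion is less explicit, but it applies to every basis, including those in (iii). For the latter I do not know a criterion in terms of functions of one variable only.

\begin{theorem}\label{T2}
An r.i.\ quasi-norm $\|\cdot\|_X$ has the Lebesgue point property along a basis $\B$ if, and only if, it fulfils {\rm(A)} and there exist $C,\delta_0>0$ such that
\begin{equation}\label{RW}
\min_{1\le i\le N}\|u\nt_{X(B_i)}\le C\,\|u\nt_{X(B_1\cup\dots\cup B_N)}
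\end{equation}
for every measurable $u$ and every finite family of sets $B_i\in\B$, possibly overlapping, with diameters less than $\delta_0$.
\end{theorem}

We turn to the second question. With an r.i.\ quasi-norm $\|\cdot\|_Y$ and $m\ge0$ we associate the functional
\begin{equation}\label{Ym}
\|f\|_{Y_m}=\sup\ \min_i\|f^*_{E_i}\circ\sigma_m\|_Y,
\end{equation}
where the supremum is taken over all finite partitions $\{E_i\}$ of $(0,1)$ into sets of positive measure. This is an r.i.\ quasi-norm, and it is equivalent to a norm if $\|\cdot\|_Y$ is a norm (Proposition~\ref{P:Ym}).

\begin{theorem}\label{T3}
Assume that one of the following alternatives holds:
\begin{enumerate}
\item[(a)] $m=0$, and $\B$ is any basis that differentiates $L^1$, for instance that of balls;
\item[(b)] $m\in\{1,\dots,n-1\}$, and $\B$ consists of all intervals whose edges have at most $m+1$ different lengths;
\item[(c)] $m=1$, and $\B$ is any basis of intervals in $\mathbb R^2$ that does not differentiate $L^1$.
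\end{enumerate}
Let $\|\cdot\|_Y$ be any r.i.\ quasi-norm, and let $f:(0,1)\to[0,\infty)$ be non-increasing and not identically $0$. Then the following statements are equivalent:
\begin{enumerate}
\item[(i)] For every measurable $u$ on $\Rn$ with $u_*\le f_*$,
\[
\lim_{B\to x}\|u-u(x)\nt_{Y(B)}=0\qquad\text{for a.e. } x\in\Rn;
\]
\item[(ii)] $\lim_{t\to0^+}\|f\chi_{(0,t)}\|_{Y_m}=0$;
\item[(iii)] There is a non-decreasing function $A:[0,\infty)\to[0,\infty)$, with $A(0)=0$, such that
\begin{equation}\label{dom}
\|v\|_Y\le1\qquad\text{whenever}\quad\int_0^1A(|v|)\,ds\le1,
\end{equation}
and
\begin{equation}\label{heart}
\int_0^1\Psi_m(A(\lambda f))\,ds<\infty\qquad\text{for every }\lambda>0.
\end{equation}
\end{enumerate}
If $\|\cdot\|_Y$ is a norm, then $A$ can be chosen convex in {\rm(iii)}.
\end{theorem}

\begin{remark}
Thus the optimal r.i.\ domain for the Lebesgue theorem in the quasi-norm $\|\cdot\|_Y$ is the absolutely continuous part of $Y_m$. In particular, all functions from $X_{\loc}(\Rn)$ have a.e.\ Lebesgue points in $Y$ if, and only if, $X$ is contained in that part. Statement (iii) says that every such theorem follows from the ordinary differentiation theorem, applied to the functions $A(\lambda|u|)$ with $A$ depending on $u$.
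\end{remark}

The last two results concern customary families. Recall that $\|f\|_{L^{p,r}}=\|s^{1/p-1/r}f^*(s)\|_{L^r(0,1)}$, and that $\|f\|_{\Lambda_\varphi}=\int_0^\infty\varphi(f_*(t))\,dt$, where $\varphi\not\equiv0$ is concave and non-decreasing on $[0,1]$, and $\varphi(0)=0$.

\begin{proposition}\label{P:Lor}
Let $\B$, $m$ and $f$ be as in Theorem~\ref{T3}. Let $Y=L^{p,r}$, with $0<p<\infty$ and $0<r\le\infty$, and set $q=\min\{p,r\}$. Then statement {\rm(i)} of that theorem holds if, and only if,
\begin{equation}\label{LZ}
\int_0^1\big(s^{1/p}\log^{m/p}(e/s)f(s)\big)^q\,\frac{ds}s<\infty .
\end{equation}
\end{proposition}

For $p=r=1$ and $m=n-1$ one recovers the class $L\log^{n-1}L$ of \cite{JMZ,Sa}. For balls, $L^p$ cannot be enlarged even if averages are only taken in $L^{p,\infty}$.

\begin{proposition}\label{P:Lam}
Let $\B$ be as in Theorem~\ref{T1}{\rm(ii)}. No Orlicz norm and no quasi-norm $\|\cdot\|_{L^{p,r}}$ has the Lebesgue point property along $\B$. The norm $\|\cdot\|_{\Lambda_\varphi}$ has it if, and only if,
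\begin{equation}\label{phi}
\lim_{s\to0^+}\varphi(s)=0\qquad\text{and}\qquad\sup_{0<s<1}\frac{\varphi(s)}{\varphi(s/\log(e/s))}<\infty .
\end{equation}
\end{proposition}

For instance, $\varphi(s)=1/\log(e^2/s)$ yields a norm which supports the strong differentiation theorem in every dimension.

Let us comment on earlier work. Besides \cite{CCPS}, Lebesgue points in r.i.\ norms were studied in one variable by Poritskaya \cite{Po}, by means of a quantity related to (Q). Quasi-norms, with differently normalized averages, are considered in \cite{CK}. Inequality \eqref{RW} for disjoint balls appears in \cite[Proposition 4.2]{CCPS}, after Lerner \cite{Le}, and Theorem~\ref{T2} extends \cite[Theorem 1.4]{CCPS} by the method of Stein \cite{St}.

Condition (Q) is the $D^*$-convexity of Montgomery-Smith and Semenov \cite[Section 6]{MS}. The idea of obtaining Orlicz functions by separating convex sets of distribution functions is due to them and to Kalton \cite{Ka}. Spaces that are unions of Orlicz spaces are also studied in \cite{MPT}.

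Finally, Section~\ref{S:bases} is modelled on Bohr's construction (see \cite{Sa}) and on the dichotomy of Stokolos \cite{Sto} for bases of intervals in the plane. An r.i.\ quasi-norm depends on all level sets of a function jointly, so we need configurations that work at all density levels at once.

\section{Background}\label{S:back}

We refer to \cite{BS} for rearrangements. Recall that $u_*(t)=|\{|u|>t\}|$, and that $u^*(s)>t$ if, and only if, $s<u_*(t)$. An \emph{r.i.\ quasi-norm} is a functional $\|\cdot\|_X$, from the measurable functions on $(0,1)$ into $[0,\infty]$, such that, for some $\kappa\ge1$:
\begin{enumerate}
\item[(N1)] $\|f+g\|_X\le\kappa(\|f\|_X+\|g\|_X)$, $\|\lambda f\|_X=|\lambda|\|f\|_X$, and $\|f\|_X>0$ unless $f=0$ a.e.;
\item[(N2)] $\|f\|_X\le\|g\|_X$ if $f^*\le g^*$;
\item[(N3)] $\|f_k\|_X\nearrow\|f\|_X$ if $0\le f_k\nearrow f$ a.e.;
\item[(N4)] $\|1\|_X<\infty$.
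\end{enumerate}
It is an \emph{r.i.\ norm} if $\kappa=1$ and $\|\cdot\|_{L^1}\le C\|\cdot\|_X$. We set $X=\{f:\|f\|_X<\infty\}$ and $\varphi_X(s)=\|\chi_{(0,s)}\|_X$. Functions in $X$ are finite a.e. A set $E$ with normalized Lebesgue measure is isomorphic to $(0,1)$, and so $\|\cdot\nt_{X(E)}$ also has properties (N1)--(N4), with the same $\kappa$.

By (N1) and (N3),
\begin{equation}\label{series}
\Big\|\sum_{k\ge1}|f_k|\Big\|_X\le\sum_{k\ge1}\kappa^k\|f_k\|_X .
\end{equation}
Consequently, for any two r.i.\ quasi-norms,
\begin{equation}\label{incl}
X\subset Y\quad\text{implies}\quad\|\cdot\|_Y\le C\|\cdot\|_X .
\end{equation}
Otherwise we could take $\|f_k\|_X\le(2\kappa)^{-k}$ and $\|f_k\|_Y\ge k$, and then $\sum_k|f_k|\in X\setminus Y$. Next, for $N\in\N$,
\begin{equation}\label{dil}
g_*\le Nf_*\quad\text{implies}\quad\|g\|_X\le N\kappa^{N-1}\|f\|_X .
\end{equation}
Indeed, $g^*(Ns-\lfloor Ns\rfloor)$ is equimeasurable with $g$, and is the sum of $N$ functions with distribution function $g_*/N$.

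The averaged norms of \cite{CCPS} only involve the restriction of the representation norm to $(0,1)$, and by \eqref{dil} it is immaterial whether balls are centered at $x$ or merely contain $x$. Hence our definitions agree with theirs. Restricting functions to open unit cubes, and using \eqref{dil} again, one also sees that the Lebesgue point property of $\|\cdot\|_X$ along a basis amounts to statement (i) of Theorem~\ref{T3}, with $Y=X$, for every nonzero $f=f^*\in X$.

The function $\sigma_m$ is an increasing convex bijection of $[0,1]$, and $\sigma_m(s)\le s$. One has
\begin{equation}\label{sigma}
f_*=\sigma_m\circ(f^*\circ\sigma_m)_*\qquad\text{and}\qquad f^*\circ\sigma_{a+b}\le(f^*\circ\sigma_a)\circ\sigma_b,
\end{equation}
the latter because $\sigma_a\circ\sigma_b\le\sigma_{a+b}$.

We shall use the following classical lemma of Calder\'on; see \cite{St}.

\begin{lemma}\label{L:Cal}
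Let $H_l\subset[0,1]^n$ be measurable sets with $\sum_l|H_l|=\infty$. Then there exist $z_l\in[-1,1]^n$ such that a.e.\ point of $[0,1]^n$ belongs to $H_l+z_l$ for infinitely many $l$.
\end{lemma}

\begin{proof}
Choose the $z_l$ independently and uniformly at random. For $x\in[0,1]^n$, the events $\{x\in H_l+z_l\}$ are independent, with probabilities $2^{-n}|H_l|$. Apply the Borel--Cantelli lemma and Fubini's theorem.
\end{proof}

\section{The functional $\|\cdot\|_{Y_m}$ and Orlicz majorants}

We begin with the basic properties of the functional \eqref{Ym}.

\begin{proposition}\label{P:Ym}
Let $\|\cdot\|_Y$ be an r.i.\ quasi-norm, and let $m\ge0$. Then $\|\cdot\|_{Y_m}$ is an r.i.\ quasi-norm, $\|f\|_Y\le\|f^*\circ\sigma_m\|_Y\le\|f\|_{Y_m}$, and
\begin{equation}\label{pack}
\|f\|_{Y_m}=\sup\Big\{\min_i\|w_i\|_Y:\ \sum_i\lambda_i\,\sigma_m\circ(w_i)_*\le f_*\Big\},
\end{equation}
where the sums are finite, the $w_i$ are simple functions, $\lambda_i>0$ and $\sum_i\lambda_i=1$. If $\|\cdot\|_Y$ is a norm, then replacing $\min_i$ by $\sum_i|E_i|$ in \eqref{Ym} yields an r.i.\ norm lying between $\|\cdot\|_{Y_m}$ and $4\|\cdot\|_{Y_m}$.
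\end{proposition}

\begin{proof}
The two inequalities follow from $\sigma_m(s)\le s$ and from the trivial partition. Set $\|f\|_Z=\|f^*\circ\sigma_m\|_Y$. Since $\sigma_m(s/2)\le\sigma_m(s)/2$,
\[
(f+g)^*(\sigma_m(s))\le f^*(\sigma_m(s/2))+g^*(\sigma_m(s/2)),
\]
and so $\|\cdot\|_Z$ is an r.i.\ quasi-norm, by \eqref{dil}. Moreover, $\int_0^tf^*\circ\sigma_m=\int_0^{\sigma_m(t)}f^*\,(\sigma_m^{-1})'$ is subadditive in $f$, because $(\sigma_m^{-1})'$ is non-increasing. By the Hardy--Littlewood--P\'olya principle \cite[Chapter 2, Theorem 4.6]{BS}, $\|\cdot\|_Z$ is a norm if $\|\cdot\|_Y$ is. As $\|\cdot\|_{Y_m}=\|\cdot\|_{Z_0}$, and in view of \eqref{sigma}, we may now assume that $m=0$.

The functional $\|\cdot\|_{Y_0}$ is homogeneous, is monotone in $|f|$, and satisfies (N3) and (N4). It takes the same value at equimeasurable simple functions, since their level sets can be split in the same proportions. Hence (N2) follows, via (N3).

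For a partition $\{E_i\}$, one has $\sum_i|E_i|(f^*_{E_i})_*=f_*$. Approximating each $f^*_{E_i}$ from below by simple functions gives the inequality $\le$ in \eqref{pack}. Conversely, given $\lambda_i$ and $w_i$, place rescaled copies of the $w_i$ on consecutive intervals of lengths $\lambda_i$. The resulting function $w$ satisfies $w_*\le f_*$, and so $\|f\|_{Y_0}\ge\|w\|_{Y_0}\ge\min_i\|w_i\|_Y$. This argument does not require the $w_i$ to be simple.

Suppose next that $\|f+g\nt_{Y(E_i)}>t$ for all sets of a partition. After exchanging $f$ and $g$ if necessary, $\|f\nt_{Y(E_i)}>t/(2\kappa)$ for all $i$ in a set $I$ with $\Lambda=\sum_{I}|E_i|\ge1/2$. Apply \eqref{pack}, for $i\in I$, with $\lambda_i=|E_i|/\Lambda$ and $(w_i)_*=\frac12(f^*_{E_i})_*$. By \eqref{dil}, $\|f\|_{Y_0}\ge t/(4\kappa^2)$. This proves (N1).

Finally, let $\|\cdot\|_Y$ be a norm. The modified functional is a supremum of norms, it majorizes $\|\cdot\|_{Y_0}$, and it satisfies (N2)--(N4) for the same reasons as above. Let $f\neq0$ be simple, fix a partition, and set $t_i=\|f\nt_{Y(E_i)}$ and $T=\sum_i|E_i|t_i$. For $i\in I=\{i:t_i\ge T/2\}$, let $N_i=\lceil t_i/T\rceil$. Then
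\[
N_i\le\frac{2t_i}T\qquad\text{and}\qquad\Lambda:=\sum_I|E_i|N_i\ge\frac1T\sum_I|E_i|t_i\ge\frac12 .
\]
Apply \eqref{pack} with $\lambda_i=|E_i|N_i/\Lambda$ and $(w_i)_*=(f^*_{E_i})_*/(2N_i)$. By \eqref{dil}, $\|w_i\|_Y\ge t_i/(2N_i)\ge T/4$. Hence $T\le4\|f\|_{Y_0}$, and (N3) extends the bound to all $f$.
\end{proof}

\begin{remark}\label{R:Q}
Every convex combination in $\mathcal C$ has the form $f_*=\sum_i|E_i|(f^*_{E_i})_*$. Therefore (Q) is equivalent to $\|\cdot\|_{X_0}\le C\|\cdot\|_X$. For norms, by the last assertion of the proposition, it is also equivalent to the almost concavity of $\G_X$.
\end{remark}

The sufficiency parts of Theorems~\ref{T1} and~\ref{T3} rest on the next result.

\begin{proposition}\label{P:suff}
Let $m\ge0$, and let $\|\cdot\|_Y$ and $f$ be as in Theorem~\ref{T3}. Then statement {\rm(ii)} of that theorem implies {\rm(iii)}, with a convex $A$ if $\|\cdot\|_Y$ is a norm. Moreover, {\rm(iii)} implies {\rm(i)} for every basis that differentiates $L\log^mL$.
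\end{proposition}

Its proof requires a lemma.

\begin{lemma}\label{L:sep}
Let $f$ be essentially unbounded, with $\|f\|_{Y_m}\le1$. Then there is a non-decreasing function $A:[0,\infty)\to[0,\infty)$, with $A(0)=0$, such that $\int_0^1\Psi_m(A(|f|))<\infty$, and such that $\int_0^1A(|w|)\le1$ implies $\|w\|_Y\le\kappa(\|1\|_Y+2)$.
\end{lemma}

\begin{proof}
For $j\ge0$, set $h_j=|\{|f|\ge2^j\}|>0$. Let $\mathcal V_J$ be the set of functions $v$ with values in $\{0,1,2,4,\dots,2^J\}$ and $\|v\|_Y>1$. It is nonempty for large $J$. Put $g_j(v)=|\{v\ge2^j\}|$.

The convex hull of the vectors $(\sigma_m(g_j(v)))_{j=0}^J$, $v\in\mathcal V_J$, does not meet the set $\{y\in\mathbb R^{J+1}:y_j\le h_j\text{ for all }j\}$. Otherwise $\sum_i\lambda_i\sigma_m\circ(v_i)_*\le f_*$ for some $v_i\in\mathcal V_J$, and \eqref{pack} would give $\|f\|_{Y_m}>1$. A linear functional separating these two convex sets can be taken with nonnegative coefficients $\alpha^J_j$, normalized by $\sum_j\alpha^J_jh_j=1$. Since $\alpha^J_j\le1/h_j$, a diagonal argument yields numbers $\alpha_j\ge0$ such that
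\begin{equation}\label{alpha}
\sum_{j\ge0}\alpha_jh_j\le1\le\sum_{j\ge0}\alpha_j\sigma_m(g_j(v))\qquad\text{for every }v\in\mathcal V:=\bigcup_J\mathcal V_J .
\end{equation}
Note that the second sum has finitely many nonzero terms.

Set $a_j=\alpha_0+\dots+\alpha_j$, $\beta_j=\alpha_j\log^{-m}(e+a_j)$ and $b_j=\beta_0+\dots+\beta_j$. With constants depending only on $m$,
\begin{equation}\label{bj}
\frac{a_j}{\log^m(e+a_j)}\le b_j\le\int_0^{a_j}\frac{ds}{\log^m(e+s)}\le\frac{Ca_j}{\log^m(e+a_j)} .
\end{equation}
Suppose that $v\in\mathcal V$ and $\sum_j\beta_jg_j(v)\le1$. As $g_j(v)$ is non-increasing in $j$, we have $b_jg_j(v)\le1$. By \eqref{bj}, $\log(e+a_j)\le C\log(e/g_j(v))$ whenever $g_j(v)>0$. Hence $\alpha_j\sigma_m(g_j(v))\le C_1\beta_jg_j(v)$, with $C_1=C_1(m)\ge1$. Together with \eqref{alpha}, this shows that $\sum_j\beta_jg_j(v)\ge1/C_1$ for all $v\in\mathcal V$.

Define $A(t)=2C_1\sum_{j\ge0,\,2^j\le t}\beta_j$. Then $\int_0^1A(v)\ge2$ for $v\in\mathcal V$. If $\int_0^1A(|w|)\le1$, let $v_J$ be the largest minorant of $|w|$ with values in $\{0,1,2,4,\dots,2^J\}$. Then $v_J\notin\mathcal V$, so that $\|v_J\|_Y\le1$. The bound for $\|w\|_Y$ follows from (N3) and the inequality $|w|\le1+2\sup_Jv_J$. Lastly, \eqref{bj} gives $\Psi_m(A(t))\le Ca_j$ for $2^j\le t<2^{j+1}$, whence $\int_0^1\Psi_m(A(|f|))\le C\sum_j\alpha_jh_j\le C$.
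\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:suff}]
(ii) $\Rightarrow$ (iii). Since $f\not\equiv0$, (ii) implies that $\varphi_{Y_m}(s)\to0$ as $s\to0^+$. By \eqref{series} for $Y_m$, property (ii) is preserved if we add $\sum_k\chi_{(0,s_k)}$ to $f$, provided that $s_k\to0$ fast enough. We may thus assume that $f$ is unbounded.

For every $\Lambda>0$, Lemma~\ref{L:sep} applies to $\Lambda f\chi_{(0,t)}$ if $t$ is small. Take $\Lambda$ large, rescale the argument of the resulting function, and recall that $f$ is bounded on $(t,1)$. For each $k\in\N$ we obtain a finite non-decreasing function $A_k$, with $A_k(0)=0$, such that
\[
\int_0^1\Psi_m(A_k(kf))<\infty,\qquad\text{and}\qquad\|v\|_Y\le(2\kappa)^{-k}\quad\text{if}\quad\int_0^1A_k(|v|)\le1 .
\]
Choose $0=\tau_1<\tau_2<\cdots$, tending to $\infty$, with $\int_{\{kf\ge\tau_k\}}\Psi_m(A_k(kf))\le2^{-k}$ for $k\ge2$. Define
\[
A(t)=\max_{k:\,\tau_k\le t}A_k(\min\{t,\tau_{k+1}\}).
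\]
If $\int_0^1A(|v|)\le1$, then $\|v\chi_{\{\tau_k\le|v|<\tau_{k+1}\}}\|_Y\le(2\kappa)^{-k}$ for all $k$. Also, $A$ is unbounded, since the $A_k$ are, and so $v$ is finite a.e. Now \eqref{dom} follows from \eqref{series}.

To check \eqref{heart}, bound the maximum over $k$ in $\Psi_m(A(\lambda f))$ by a sum. The terms with $k<\max\{\lambda,2\}$ are bounded functions. Each of the others has integral at most $2^{-k}$.

Assume now that $\|\cdot\|_Y$ is a norm. Splitting $(0,1)$ into sets on which the integral of $A(|v|)$ is at most $1$, we deduce from \eqref{dom} that $\|v\|_Y\le1+\int_0^1A(|v|)$. Let $\widetilde A$ be the greatest convex minorant of $A$. Given a simple $v\ge0$ and $\varepsilon>0$, there is a simple $v'\ge0$ whose mean on each level set of $v$ equals the value of $v$, and such that $\int_0^1A(v')\le\int_0^1\widetilde A(v)+\varepsilon$. Averaging does not increase r.i.\ norms \cite[Chapter 2, Theorem 4.8]{BS}. Hence $\|v\|_Y\le1+\int_0^1\widetilde A(|v|)$ for simple $v$, and then for all $v$. The convex function $t\mapsto\widetilde A(2t)$ therefore satisfies \eqref{dom} and \eqref{heart}.

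(iii) $\Rightarrow$ (i). Let $u_*\le f_*$. By \eqref{heart}, the functions $w_{k,l}=A(2k|u|)\chi_{\{|u|>l\}}$, with $k,l\in\N$, belong to $L\log^mL$. At a.e.\ $x$, $u(x)$ is finite, and the averages of all the $w_{k,l}$, and of all the $\chi_{\{a<u<b\}}$ with rational $a,b$, converge to the respective values at $x$. Fix such an $x$, and $l\ge|u(x)|$. Set $F_k=\{|u-u(x)|>1/k\}$. Then
\[
\frac1{|B|}\int_BA\big(k|u-u(x)|\chi_{F_k}\big)\le\frac1{|B|}\int_Bw_{k,l}+A(2kl)\frac{|B\cap F_k|}{|B|}\longrightarrow0\qquad\text{as }B\to x.
\]
By \eqref{dom}, $\limsup_{B\to x}\|u-u(x)\nt_{Y(B)}\le\kappa(1+\|1\|_Y)/k$. Let $k\to\infty$.
\end{proof}

\section{Necessary conditions}

The geometry of a basis $\B$ enters through the following condition, where $m\ge0$.
\begin{enumerate}
\item[(P$_m$)] There exists $c>0$ with the following property. For all $J\in\N$ and $\delta>0$ there are measurable sets $H,E_1,\dots,E_J$, with $|H|>0$ and $\diam H\le\delta$, such that
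\[
c|E_j|\le2^{-j}j^{-m}|H|\qquad\text{for }j=1,\dots,J,
\]
and each point of $H$ lies in a set $B\in\B$ with $\diam B<\delta$ and
\[
|B\cap E_j|\ge c\,2^{-j}|B|\qquad\text{for }j=1,\dots,J.
\]
\end{enumerate}
It is essential that one set $B$ serves all $j$. Every basis fulfils (P$_0$): take a small set $H\in\B$, and subsets $E_j$ of measure $2^{-j}|H|$.

\begin{proposition}\label{P:nec}
If $\B$ fulfils {\rm(P$_m$)}, then statement {\rm(i)} of Theorem~\ref{T3} implies {\rm(ii)}.
\end{proposition}

\begin{proof}
Suppose that (ii) fails. As in \cite[Lemma 3.3]{CCPS}, (N3) provides $\varepsilon>0$ and $1/2=t_1>t_2>\cdots$ such that $\|f\chi_{(t_{k+1},t_k)}\|_{Y_m}>\varepsilon$ for all $k$. Apply \eqref{pack} to each of these disjointly supported functions, and add. We get sequences of numbers $\lambda_i>0$ and of simple functions $w_i=w_i^*$ such that
\begin{equation}\label{div}
\|w_i\|_Y>\varepsilon,\qquad\sum_i\lambda_i=\infty,\qquad\sum_i\lambda_i\,\sigma_m\circ(w_i)_*\le(f\chi_{(0,1/2)})_* .
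\end{equation}

Fix $i$, write $g=(w_i)_*$, and set $C_0=2^{m+1}/c$. Apply (P$_m$) with $2^{-J}$ below the least positive value of $g$, and with $\delta\le1/i$ so small that the set $H=H_i$ satisfies $C_0|H_i|\le\lambda_i$. After a translation, $H_i\subset[0,1]^n$. Define
\[
v_i=\max_{1\le j\le J}w_i(2^{-j})\chi_{E_j}.
\]
The set $\{v_i>t\}$ is the union of those $E_j$ for which $2^{-j}<g(t)$. For such $j$ one has $\log(e/g(t))\le2j$, and so
\begin{equation}\label{vi}
(v_i)_*\le C_0|H_i|\,\sigma_m\circ g .
\end{equation}
If $g(t)>0$, the least such $j$ satisfies $2^{-j}\ge g(t)/2$. Hence each point of $H_i$ lies in some $B\in\B$, with $\diam B<1/i$, such that $|B\cap\{v_i>t\}|\ge\frac c2g(t)|B|$ for all $t$. By \eqref{dil}, $\|v_i\nt_{Y(B)}\ge\varepsilon'$, where $\varepsilon'>0$ is independent of $i$.

Take $\lfloor\lambda_i/(C_0|H_i|)\rfloor$ copies of each pair $(H_i,v_i)$. By \eqref{div}, the measures of the sets in this list have infinite sum. Translate the pairs according to Lemma~\ref{L:Cal}, and let $u$ be the supremum of the translated functions. By \eqref{div} and \eqref{vi}, $u_*\le f_*$ and $|\{u\ne0\}|\le1/2$. On the other hand, $\limsup_{B\to x}\|u\nt_{Y(B)}\ge\varepsilon'$ for a.e.\ $x\in[0,1]^n$. Thus (i) fails at a.e.\ point of $[0,1]^n\cap\{u=0\}$.
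\end{proof}

\begin{proposition}\label{P:RW}
Assume that $\|\cdot\|_X$ has the Lebesgue point property along $\B$. Then {\rm(A)}, {\rm(Q)} and \eqref{RW} hold. If $\B$ fulfils {\rm(P$_m$)}, then also $\|\cdot\|_{X_m}\le C\|\cdot\|_X$.
\end{proposition}

\begin{proof}
Under (P$_m$), Proposition~\ref{P:nec} gives $\|f^*\chi_{(0,t)}\|_{X_m}\to0$ for all $f\in X$. Hence (A) holds and $X\subset X_m$, and the last assertion follows from \eqref{incl}. Since (P$_0$) is always true, (A) and (Q) hold in any case.

Suppose that \eqref{RW} fails for all $C$ and $\delta_0$. Then, for each $k\in\N$, there are a finite union $U$ of sets $B\in\B$ with $\diam B<1/k$, and a function $v\ge0$ vanishing outside $U$, such that
\[
\|v\nt_{X(U)}=(2\kappa)^{-k},\qquad\|v\nt_{X(B)}>k\quad\text{for each of these sets }B.
\]
We first localize this configuration. Consider the pairs $(U\cap Q,v\chi_{3Q})$, where $Q$ ranges over the cubes of the unit grid that meet $U$, and $3Q$ is the concentric cube of edge $3$. Take $p\ge1/|U|$ copies of each pair. Since $|U\cap Q|\le1$, the copies can be arranged in groups so that the measures of the sets in each group add up to a number in $[1,3]$. The number $q$ of groups is at least $p|U|/3$. If $h_i$ is the sum of the distribution functions of the functions in the $i$th group, then
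\[
\frac1q\sum_{i=1}^q\min\{h_i,1\}\le\frac{3^np}q\,v_*\le3^{n+1}\frac{v_*}{|U|}.
\]
By (Q) and \eqref{dil}, one group satisfies $\G_X(\min\{h_i,1\})\le C(2\kappa)^{-k}$, with $C$ independent of $k$. Keep this group only, and translate each of its pairs so that $Q$ becomes $[0,1]^n$.

Now translate all the pairs kept, for all $k$, according to Lemma~\ref{L:Cal}. Let $u_k$ be the maximum of the translated functions arising from the index $k$. It is supported in $Q_0=[-2,3]^n$, and $\|u_k\nt_{X(Q_0)}\le C(2\kappa)^{-k}$. By \eqref{series}, $u=\sum_ku_k\in X_{\loc}(\Rn)$. However, $\limsup_{B\to x}\|u\nt_{X(B)}=\infty$ for a.e.\ $x\in[0,1]^n$, a contradiction.
\end{proof}

We record a consequence. With $\delta_0$ fixed and $\theta\in(0,1)$, define the open set
\[
\HH_\theta(E)=\bigcup\{B\in\B:\ \diam B<\delta_0,\ |B\cap E|\ge\theta|B|\}.
\]
If $U$ is a finite union of sets from this family, then \eqref{RW} with $u=\chi_E$ gives
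\begin{equation}\label{fund}
\varphi_X(\theta)\le C\varphi_X(|E\cap U|/|U|).
\end{equation}
By (A), $\varphi_X(s)\to0$ as $s\to0^+$. Thus, if some r.i.\ quasi-norm has the Lebesgue point property along $\B$, then there exist $\delta_0>0$ and finite constants $C(\theta)$ such that
\begin{equation}\label{Taub}
|\HH_\theta(E)|\le C(\theta)|E|\qquad\text{for all measurable }E\text{ and all }\theta\in(0,1).
\end{equation}

\section{Bases fulfilling condition {\rm(P$_m$)}}\label{S:bases}

The necessity of (L) is a consequence of the following fact.

\begin{proposition}\label{P:half}
A basis that satisfies \eqref{Taub} and does not differentiate $L^1$ fulfils {\rm(P$_{1/2}$)}.
\end{proposition}

The proof has two steps. We first find many sets whose translates overlap little, and then scatter them at random. For sets of finite positive measure, put
\[
\rho(G,G')=\frac1{|G|^2|G'|}\int_{\Rn}|(G+z)\cap G'|^2\,dz .
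\]
This quantity is unchanged if either set is translated. Since $\int_{\Rn}|(G+z)\cap G'|\,dz=|G||G'|$,
\begin{equation}\label{rho}
\rho(G,G')\le\min\{1,|G'|/|G|\}.
\end{equation}
Moreover, $\rho(G,G')\ge\rho(G',G)$ if $|G|\le|G'|$.

\begin{lemma}\label{L:alt}
Let $\B$ be as in Proposition~\ref{P:half}. For all $N\ge2$ and $\varepsilon>0$ there exist $B_1,\dots,B_N\in\B$, not necessarily distinct, with diameters less than $\varepsilon$, such that $\rho(B_i,B_j)<\varepsilon$ whenever $i\ne j$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $N$ and $\varepsilon$. We may assume that $\varepsilon<\min\{\delta_0,1\}$, and we only consider sets from $\B$ with diameter less than $\varepsilon$. Write $B\prec B'$ if $\rho(B,B')\ge\varepsilon$. Taking $N$ equal sets shows that $B'\prec B'$ for every $B'$.

Fix $B'$. Set $\HH=\HH_{\varepsilon/2}$, $K=C(\varepsilon/2)^2$ and
\[
V=\{v\in\Rn:\ B'+v\subset\HH(\HH(B'))\}.
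\]
The map $\HH$ is monotone and commutes with translations. Hence, if $U$ is any union of translates of $B'$, then $U+V\subset\HH(\HH(U))$, and
\begin{equation}\label{UV}
|U+V|\le K|U| .
\end{equation}

We claim that if $B\prec B'$, then $B-b\subset V$ for some $b\in B$. The function $r(z)=|(B+z)\cap B'|/|B|$ satisfies $0\le r\le1$, $\int r=|B'|$ and $\int r^2\ge\varepsilon|B'|$. Let $Z=\{r\ge\varepsilon/2\}$. Then $Z+B\subset\HH(B')$, and
\[
\frac1{|B|}\int_B|(Z+b)\cap B'|\,db=\int_Zr\ge\int_Zr^2\ge\frac\varepsilon2|B'| .
\]
Choose $b\in B$ with $|(Z+b)\cap B'|\ge\frac\varepsilon2|B'|$. For each $y\in B$, the set $B'+y-b$ meets $Z+y\subset\HH(B')$ in measure at least $\frac\varepsilon2|B'|$. Thus $y-b\in V$, as claimed.

The claim with $B=B'$, and \eqref{UV}, give $|B'+B'|\le K|B'|$. Hence $|B'+B'+V|\le K^2|B'|$. Set $\widehat{B'}=B'+V-V$. We estimate its measure as in the proof of Ruzsa's triangle inequality. If $x\in\widehat{B'}$, then $(B'+B'+V)\cap(x+B'+V)$ contains a translate of $B'$. Integration in $x$ yields
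\[
|\widehat{B'}|\,|B'|\le|B'+B'+V|\,|B'+V|\le K^3|B'|^2 .
\]
By the claim, every $B\prec B'$ which meets $B'$ is contained in $B'+B-B\subset\widehat{B'}$.

Now take any finite family of our sets, listed in order of non-increasing measure. Keep a set $B$ unless it meets a previously kept set $B'$ with $B\prec B'$. The union of the family has measure at most $K^3$ times the sum of the measures of the kept sets. No point lies in $N$ kept sets: two of them would be related by $\prec$, and then the later one would be $\prec$ the earlier one, by the observation after \eqref{rho}. It follows that the maximal operator over the sets from $\B$ with diameter less than $\varepsilon$ is of weak type $(1,1)$. Hence $\B$ differentiates $L^1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:half}]
Fix $J$ and $\delta$. Let $D$ and $D'$ be concentric open balls of radii $\delta/2$ and $\delta$. For $j\le J$, let $k(j)$ be the largest integer $k$ with $(k-1)!\le2^j$. Then $2^j<k(j)!\le2^{k(j)^2}$, and so $k(j)>\sqrt j$. Take $B_1,\dots,B_N$ from Lemma~\ref{L:alt}, with $N$ and $\varepsilon<\delta/2$ to be chosen.

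Let $\Pi_1,\dots,\Pi_N$ be independent Poisson point processes in $\Rn$, with intensities $1/(N|B_i|)$. Let $\mathcal F$ be the random family of the sets $B_i+z$, $z\in\Pi_i$, and let $S(x)$ be the number of its members containing $x$. Each $S(x)$ has the Poisson distribution with mean $1$. For a set $G$ with $0<|G|<\infty$, put $\pi_k(G)=|G\cap\{S=k\}|/|G|$. We claim that
\begin{equation}\label{var}
\mathbb E\,\pi_k(G)=\frac1{e\,k!},\qquad\operatorname{Var}\pi_k(G)\le\frac1N\sum_{i=1}^N\rho(G,B_i).
\end{equation}
The first formula is clear. The number $W$ of members containing both $x$ and $y$ has mean
\[
\mu(x,y)=\sum_{i=1}^N\frac{|\{z:\ x,y\in B_i+z\}|}{N|B_i|}.
\]
The variables $W$, $S(x)-W$ and $S(y)-W$ are independent, and the last two have the same law. Hence the covariance of the indicators of $\{S(x)=k\}$ and $\{S(y)=k\}$ equals $\operatorname{Var}\phi(W)$, where $\phi(l)=\mathbb P(S(x)-W=k-l)\in[0,1]$. It is therefore at most $\mathbb E(\phi(W)-\phi(0))^2\le\mathbb P(W\neq0)\le\mu(x,y)$. Averaging over $G\times G$ proves \eqref{var}.

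By \eqref{rho}, the variance in \eqref{var} is at most $\varepsilon+1/N$ if $G$ is a translate of some $B_i$, and at most $(\varepsilon/\delta)^n$ if $G=D'$. Note that $1/3<1/e$. By Chebyshev's inequality, we can fix $N$ and $\varepsilon$ so that each of the events
\begin{align}
\pi_k(D')&\le\frac1{k!}&&\text{for all }1\le k\le k(J),\label{ev1}\\
\pi_{k-1}(G)&\ge\frac1{3(k-1)!}&&\text{for all }1\le k\le k(J),\label{ev2}
\end{align}
has probability at least $9/10$. Here $G$ is any fixed translate of any $B_i$.

Call $B\in\mathcal F$ \emph{good} if $\pi_k(B)\ge1/(3(k-1)!)$ for all $1\le k\le k(J)$. We use the Mecke equation \cite[Theorem 4.1]{LP}: for a Poisson process $\Pi$ with intensity measure $\nu$, and a measurable $F\ge0$,
\[
\mathbb E\sum_{z\in\Pi}F(z,\Pi)=\int\mathbb E\,F(z,\Pi\cup\{z\})\,d\nu(z).
\]
Adding a set $G$ to $\mathcal F$ raises $S$ by $1$ on $G$, so the added set is good exactly when \eqref{ev2} holds. Consequently, the expected number of members that contain a given point and are not good is at most $1/10$.

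Let $H$ be the set of points of $D$ covered by good members. Then
\[
\mathbb E|H|\ge(1-1/e-1/10)|D|\ge|D|/2,
\]
and so $|H|\ge|D|/4$ with probability at least $1/3$. Fix a realization in which this inequality and \eqref{ev1} hold, and in which only finitely many members meet $D'$.

For $j\le J$ and $k=k(j)$, these members cut $D'\cap\{S=k\}$ into finitely many pieces. Let $E_j$ consist of the fraction $2^{-j}(k-1)!$ of each piece. A good member $B$ that meets $D$ lies in $D'$, and hence $|B\cap E_j|\ge2^{-j}|B|/3$. By \eqref{ev1},
\[
|E_j|\le2^{-j}|D'|/k\le2^{n+2}\,2^{-j}j^{-1/2}|H| .
\]
This proves (P$_{1/2}$).
\end{proof}

For the bases of intervals in Theorem~\ref{T3} we need the exact exponent.

\begin{proposition}\label{P:int}
In cases {\rm(b)} and {\rm(c)} of Theorem~\ref{T3}, the basis $\B$ fulfils {\rm(P$_m$)}.
\end{proposition}

\begin{proof}
(b) The basis is invariant under dilations, so we may disregard $\delta$. Set $q=n-m$. For $\alpha\in\{1,\dots,J\}^m$, let
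\[
R_\alpha=\prod_{i=1}^m(0,2^{-q\alpha_i})\times(0,2^{\alpha_1+\dots+\alpha_m})^q,\qquad H=\bigcup_\alpha R_\alpha .
\]
Each $R_\alpha$ belongs to $\B$ and has measure $1$. The subsets of the $R_\alpha$ where $x_i>2^{-q\alpha_i-1}$ for all $i\le m$ are pairwise disjoint, whence $|H|\ge(J/2)^m$.

Given $j\le J$, let $l=\lceil j/(qm)\rceil$. Split $\{1,\dots,J\}^m$ into at most $(2J/l)^m$ boxes, each with at most $l$ values in every coordinate. The intersection of the $R_\alpha$ over one box has measure at least $2^{-qm(l-1)}\ge2^{-j}$. Choose in it a subset of measure $2^{-j}$, and let $E_j$ be the union of these subsets. Then $|R_\alpha\cap E_j|\ge2^{-j}$ for all $\alpha$, and $|E_j|\le(4qm)^m2^{-j}j^{-m}|H|$.

(c) Following \cite{Sto}, assign the pair $(a,b)\in\mathbb Z^2$ to an interval whose edge lengths lie in $(2^{-a},2^{1-a}]$ and $(2^{-b},2^{1-b}]$. Order the pairs coordinatewise. Suppose that the pairs of all sufficiently small intervals from $\B$ contain no antichain of some given size. By Dilworth's theorem, they then form finitely many chains. Vitali's argument gives a weak type $(1,1)$ estimate for each chain, and so $\B$ differentiates $L^1$, contrary to the assumption.

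Hence, given $J$ and a dyadic square $Q$ of edge $2^{-p}$ and diameter less than $\delta$, there are $N=J!$ intervals in $\B$, of diameter less than $2^{-p}$, whose pairs satisfy
\[
p<a_1<\dots<a_N,\qquad b_1>\dots>b_N>p .
\]
Let $G_i$ be the set of points $x\in Q$ such that the binary digits of $x_1$ in the places $a_1,\dots,a_i$, and those of $x_2$ in the places $b_i,\dots,b_N$, vanish. Then $|G_i|=2^{-N-1}|Q|$. The set $G_i$ is a union of dyadic rectangles of size $2^{-a_i}\times2^{-b_i}$, each contained in a translate of the $i$th interval, whose area is at most $4$ times larger.

Let $H=\bigcup_iG_i$. For $i<N$, the half of $G_i$ where the digit $a_{i+1}$ of $x_1$ equals $1$ misses all later sets. Thus $|H|\ge N2^{-N-2}|Q|$.

Given $j\le J$, split $\{1,\dots,N\}$ into $N/j$ blocks of $j$ consecutive indices. The intersection of the $G_i$ over one block has measure $2^{-N-j}|Q|$. For each $i$ in the block, it occupies the fraction $2^{1-j}$ of every rectangle forming $G_i$. The union $E_j$ of these intersections satisfies $|E_j|\le4\cdot2^{-j}j^{-1}|H|$, and (P$_1$) follows.
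\end{proof}

\section{Proofs of Theorems~\ref{T1},~\ref{T2} and~\ref{T3}}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Necessity.} Assume that the Lebesgue point property holds. Proposition~\ref{P:RW} gives (A) and (Q), and also \eqref{Taub}. If $\B$ does not differentiate $L^1$, then it fulfils (P$_{1/2}$), by Proposition~\ref{P:half}. By Proposition~\ref{P:RW} again,
\[
\|f^*\circ\sigma_{1/2}\|_X\le\|f\|_{X_{1/2}}\le C\|f\|_X .
\]
Applying this inequality twice, and using \eqref{sigma}, we obtain (L).

\emph{Sufficiency in {\rm(i)} and {\rm(ii)}.} Let $\B$ differentiate $L\log^mL$, where $m=0$ in case (i) and, without loss of generality, $m\in\N$ in case (ii). In both cases $\|f^*\circ\sigma_m\|_X\le C\|f\|_X$; in the second one this follows from (L) and \eqref{sigma}. By \eqref{Ym} and Remark~\ref{R:Q},
\[
\|f\|_{X_m}\le C\|f\|_{X_0}\le C'\|f\|_X .
\]
By (A), $\|f^*\chi_{(0,t)}\|_{X_m}\to0$ for every $f\in X$, and Proposition~\ref{P:suff} applies.

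\emph{Insufficiency in {\rm(iii)}.} First note that
\begin{equation}\label{Lamcond}
\|\cdot\|_{\Lambda_\varphi}\ \text{fulfils (A), (Q) and (L) if, and only if, \eqref{phi} holds.}
\end{equation}
Indeed, $\G_{\Lambda_\varphi}(g)=\int_0^\infty\varphi(g(t))\,dt$ is concave. Condition (A) is equivalent to the first half of \eqref{phi}, by dominated convergence. Condition (L) is equivalent to the second half, since $\|f^*\circ\sigma_1\|_{\Lambda_\varphi}=\int_0^\infty\varphi(\sigma_1^{-1}(f_*(t)))\,dt$.

Now let
\[
\varphi(s)=\exp\Big(-\frac{\log(1/s)}{\log\log(1/s)}\Big)
\]
on an interval $(0,s_0]$ where this function is increasing and concave, and let $\varphi$ be constant on $[s_0,1]$. The derivative of $t/\log t$ is asymptotic to $1/\log t$. Hence, by the mean value theorem,
\begin{equation}\label{lim}
\lim_{s\to0^+}\frac{\varphi(\sigma_m(s))}{\varphi(s)}=e^{-m}\qquad\text{for every }m\ge0 .
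\end{equation}
In particular, \eqref{phi} holds. It remains to show that if $\|\cdot\|_{\Lambda_\varphi}$ has the Lebesgue point property along $\B$, then $\B$ differentiates some class $L\log^mL$.

Choose $m$ with $Ce^{-m}<1$, where $C$ is the constant in \eqref{fund}. By \eqref{fund} and \eqref{lim}, $|\HH_\theta(E)|\le|E|/\sigma_m(\theta)$ for all $E$ and all sufficiently small $\theta$. Let $w\ge0$, with $\Psi_{m+2}(w)$ integrable. Set $F_j=\{2^j\le w<2^{j+1}\}$ and $\theta_j=2^{-j}j^{-2}$. For large $j$,
\[
|\HH_{\theta_j}(F_j)|\le C2^jj^{m+2}|F_j|,
\]
and the right-hand side is summable. Thus a.e.\ $x$ lies in only finitely many of these sets. For such $x$ and large $l$,
\[
\limsup_{B\to x}\frac1{|B|}\int_Bw\chi_{\{w\ge2^l\}}\le2\sum_{j\ge l}j^{-2}.
\]
The averages of the bounded function $w\chi_{\{w<2^l\}}$ converge a.e.\ to that function, by the Lebesgue point property and the inequality $\|\cdot\|_{L^1}\le C\|\cdot\|_{\Lambda_\varphi}$. Letting $l\to\infty$, we conclude that $\B$ differentiates $L\log^{m+2}L$.
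\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Necessity is contained in Proposition~\ref{P:RW}. Conversely, assume (A) and \eqref{RW}. It suffices to consider $u\in X_{\loc}(\Rn)$ vanishing outside an open unit cube $Q$. For $w$ vanishing outside $Q$, set
\[
\mathcal Mw(x)=\sup\{\|w\nt_{X(B)}:\ x\in B\in\B,\ \diam B<\delta_0\}.
\]
If $|\{\mathcal Mw>t\}|>s>0$, then some finite union $U$ of sets $B$ as above, with $\|w\nt_{X(B)}>t$, has measure larger than $s$. By \eqref{RW} and \eqref{dil}, $t\le C\|w\nt_{X(U)}\le C(s)\|w\nt_{X(Q)}$. Therefore $\mathcal Mw\to0$ in measure as $\|w\nt_{X(Q)}\to0$. The same is true of $w$, by (N1) and (N2).

By (A), truncation and Lusin's theorem, there are continuous functions $\phi_k$, compactly supported in $Q$, such that $w_k=u-\phi_k$ satisfies $\|w_k\nt_{X(Q)}\to0$. For each $k$,
\[
\limsup_{B\to x}\|u-u(x)\nt_{X(B)}\le\kappa^2\big(\mathcal Mw_k(x)+|w_k(x)|\,\|1\|_X\big).
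\]
Along a subsequence, the right-hand side tends to $0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
In each case $\B$ differentiates $L\log^mL$. This is the assumption in (a), the theorem of Zygmund \cite{Zy} in (b), and a consequence of \cite{JMZ} in (c). Moreover, $\B$ fulfils (P$_m$), trivially in (a), and by Proposition~\ref{P:int} otherwise. The conclusion follows from Propositions~\ref{P:suff} and~\ref{P:nec}.
\end{proof}

\section{Proofs of Propositions~\ref{P:Lor} and~\ref{P:Lam}}

\begin{proof}[Proof of Proposition~\ref{P:Lor}]
Assume first that $r\le p$. By \eqref{sigma} and Fubini's theorem, for any $v$,
\[
\|v^*\circ\sigma_m\|^r_{L^{p,r}}=p\int_0^\infty t^{r-1}\big(\sigma_m^{-1}(v_*(t))\big)^{r/p}\,dt .
\]
The right-hand side is concave in $v_*$, and hence $\|v\|_{Y_m}=\|v^*\circ\sigma_m\|_{L^{p,r}}$. Under the substitution $\tau=\sigma_m(s)$, the measures $ds/s$ and $d\tau/\tau$ are comparable, and so are $s$ and $\tau\log^m(e/\tau)$. Thus $\|f\|^r_{Y_m}$ is comparable to the integral in \eqref{LZ}. By dominated convergence, \eqref{LZ} is equivalent to statement (ii) of Theorem~\ref{T3}.

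Assume next that $r>p$. Since $\|\cdot\|_{L^{p,r}}\le C\|\cdot\|_{L^p}$, the sufficiency of \eqref{LZ} follows from the case $r=p$. Conversely, let $A$ be as in statement (iii) of Theorem~\ref{T3}. For a suitable constant $K$ and all large $t$, the function $t\chi_{(0,Kt^{-p})}$ has quasi-norm larger than $1$ in $L^{p,r}$. By \eqref{dom}, $A(t)>t^p/K$ for large $t$. Hence \eqref{heart} also holds with $t^p$ in place of $A(t)$. This is statement (iii) for $Y=L^p$, and \eqref{LZ} follows from the case $r=p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Lam}]
The assertion on $\Lambda_\varphi$ follows from Theorem~\ref{T1}(ii) and \eqref{Lamcond}.

If $\|\cdot\|_X$ fulfils (L) with constant $C$, then, for every $N\ge2$, one has $\varphi_X(s)\le C\varphi_X(s/N)$ for $s\le e^{-N}$. Iterating, with $N$ large, we get $\varphi_X(s)\ge c_\varepsilon s^\varepsilon$ for every $\varepsilon>0$. By \eqref{incl}, $X$ contains no space $L^q$ with $q<\infty$. This excludes $L^{p,r}$ with $p<\infty$, whereas $L^\infty$ fails (A). Finally, an Orlicz norm fulfils (A) only if its Young function satisfies the $\Delta_2$-condition near infinity (see the proof of \cite[Proposition 1.9]{CCPS}). In that case the Orlicz space contains some $L^q$ with $q<\infty$.
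\end{proof}

\end{document}
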